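\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm,url}

\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\cl}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\len}{len}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal Regular Expressions for Permutations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P_n$ be the language of all permutations of $n$ letters. Molina Lovett and Shallit proved that a divide-and-conquer expression $R_n$ is a shortest regular expression for $P_n$. Their proof depends on explicit analytic estimates for the length of $R_n$. We give a short proof by induction that needs no analysis and no numerical verification. Independently of this, we also give a shorter derivation of their estimates, with the same constants.
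\end{abstract}

\section{Introduction}

The exact size of a shortest regular expression is known for few nontrivial families of languages. One of them is the family of permutation languages. For a finite alphabet $S$, let $P(S)$ be the set of words over $S$ in which every letter of $S$ occurs exactly once, and write $P_n=P(\{1,\ldots,n\})$. For instance, $P_2=\{12,21\}$. Regular expressions are built from letters, $\epsilon$ and $\emptyset$ by union, concatenation and Kleene star. We write $L(E)$ for the language of an expression $E$, and $\len(E)$ for its {\it alphabetic length}, which counts the occurrences of letters in $E$.

Exponential lower bounds for $P_n$ were found by Jerrum and Snir~\cite{JS} and by Ellul et al.~\cite{EKSW}. Molina Lovett and Shallit~\cite{MLS} settled the problem by proving that a divide-and-conquer expression is optimal for every $n$. Its length $f(n)$ is $4^n n^{-(\lg n)/4+\Theta(1)}$, where $\lg$ is the binary logarithm. Cseresnyes and Seiwert~\cite[Theorem~7.5]{CS} later gave a shorter argument showing that the syntax tree of any expression for $P_n$ has $\Omega(4^n n^{-(\lg n)/4-3/4})$ nodes. That bound falls short of $f(n)$ by a polynomial factor, so it does not give optimality. A parallel construction and a lower bound of similar shape for monotone formulas for the permanent go back to Shamir and Snir~\cite{SS} and Snir~\cite{Snir}; see the account by D\"orfler and Rogovskyy~\cite{DR}, who treat formulas of bounded multiplication depth.

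The proof in~\cite{MLS} has two parts. A short induction on the cost per word reduces optimality to the inequality
\[
f(n)\le\binom nk\bigl(f(k)+f(n-k)\bigr)\qquad(0<k<n).
\]
Nearly all the work goes into this inequality. The cases $n<12$ are checked separately, and the others are divided according to whether the smaller part is below $n/6$. When it is, the argument needs upper and lower bounds on $f$ with explicit constants. These rest in turn on Stirling's formula with error terms, three analytic lemmas, and numerical checks up to $n=33$.

In this note we keep the reduction, recast as a structural induction, and replace everything else. The new step is to halve both $k$ and $n-k$ and to regroup the four pieces into the two halves of $n$. The inequality then follows from two smaller instances of itself. All that we need to know about the growth of $f$ is that $f(n)/n$ is nondecreasing.

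\section{Divide-and-conquer}

We recall the construction from~\cite{MLS}. Put $R(\{i\})=i$, and for an alphabet $S$ of size $n\ge2$ put
\[
R(S)=\sum_{T\subseteq S,\ |T|=\fl{n/2}}\bigl(R(T)\bigr)\bigl(R(S\setminus T)\bigr).
\]
Sorting permutations by the set of their first $\fl{n/2}$ letters shows that $L(R(S))=P(S)$. Hence $R_n=R(\{1,\ldots,n\})$ specifies $P_n$. Its alphabetic length $f(n)$ is determined by $f(1)=1$ and
\begin{equation}\label{eq:rec}
f(n)=\binom n{\fl{n/2}}\bigl(f(\fl{n/2})+f(\cl{n/2})\bigr)\qquad(n\ge2).
\end{equation}
The sequence begins $1,4,15,48,190,600$. We also set $f(0)=0$, in keeping with $P(\emptyset)=\{\epsilon\}$, and we call $\fl{n/2}$ and $\cl{n/2}$ the {\it halves} of $n$.

In Section~\ref{sec:opt} we deduce the optimality of $R_n$ from an inequality for $f$, and in Section~\ref{sec:split} we prove that inequality. Section~\ref{sec:bounds}, on which nothing else depends, recovers the explicit bounds of~\cite{MLS}.

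\section{Optimality}\label{sec:opt}

The inequality is the following form of~\cite[Lemma~1]{MLS}.

\begin{lemma}\label{lem:split}
For all integers $a,b\ge0$ we have
\[
\frac{f(a+b)}{(a+b)!}\le\frac{f(a)+f(b)}{a!\,b!},
\]
with equality exactly when $ab=0$ or $|a-b|\le1$.
\end{lemma}

It implies that an expression spends at least $f(n)/n!$ letters per permutation specified. The idea of this step is from~\cite[Lemma~2]{MLS}.

\begin{lemma}\label{lem:cost}
If $|S|=n$ and $L(E)\subseteq P(S)$, then $\len(E)\ge|L(E)|\,f(n)/n!$.
\end{lemma}

\begin{proof}
We use induction on the structure of $E$, for all $S$ at once. The claim is trivial if $n=0$ or $L(E)$ is empty. Otherwise $L(E)$ is nonempty and omits the empty word, so $E$ is not $\emptyset$, $\epsilon$ or a star. If $E$ is a letter, then $n=1$ and both sides equal $1$. If $E=E_1+E_2$, we add the inequalities for $E_1$ and $E_2$.

Now let $E=E_1E_2$. Fix $u\in L(E_1)$ and $v\in L(E_2)$. Their sets of letters $A$ and $B$ partition $S$; let $a=|A|$ and $b=|B|$. Every word of $L(E_1)$ followed by $v$ is a permutation of $S$, so $L(E_1)\subseteq P(A)$. Likewise $L(E_2)\subseteq P(B)$. Thus $x=|L(E_1)|/a!$ and $y=|L(E_2)|/b!$ are at most $1$. By the induction hypothesis and Lemma~\ref{lem:split},
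\[
\len(E)\ge xf(a)+yf(b)\ge xy\bigl(f(a)+f(b)\bigr)
=|L(E)|\,\frac{f(a)+f(b)}{a!\,b!}\ge|L(E)|\,\frac{f(n)}{n!}.\qedhere
\]
\end{proof}

\begin{theorem}[Molina Lovett and Shallit]\label{thm:main}
For every $n\ge1$, no regular expression for $P_n$ has smaller alphabetic length than $R_n$.
\end{theorem}

\begin{proof}
If $L(E)=P_n$, then $|L(E)|=n!$, and Lemma~\ref{lem:cost} gives $\len(E)\ge f(n)=\len(R_n)$.
\end{proof}

\section{Optimality completed}\label{sec:split}

To prove Lemma~\ref{lem:split} we need one observation about the growth of $f$.

\begin{lemma}\label{lem:growth}
If $0\le i<j$, then $(i+1)f(i)\le i\,f(j)$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial, so it suffices to show that $g(n)=f(n)/n$ is nondecreasing for $n\ge1$. We have $g(1)=1$ and $g(2)=2$. For $n\ge2$, recurrence~\eqref{eq:rec} says that $g(n)$ is $\binom n{\fl{n/2}}$ times a weighted average of the values of $g$ at the halves of $n$. Suppose that $g(1)\le\cdots\le g(n)$. Since $m=\cl{n/2}$ is both the larger half of $n$ and the smaller half of $n+1$, we get
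\[
g(n)\le\binom nm g(m)\le\binom{n+1}m g(m)\le g(n+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We use induction on $a+b$. If $ab=0$, equality is clear. If $a,b\ge1$ and $|a-b|\le1$, equality is~\eqref{eq:rec}. By symmetry, it remains to prove strict inequality when $1\le a\le b-2$. Put
\[
p=\fl{a/2},\qquad q=\cl{a/2},\qquad r=\fl{b/2},\qquad s=\cl{b/2}.
\]
Then $r\ge p+1$ and $s\ge q+1$. Comparing products of consecutive integers factor by factor gives
\begin{equation}\label{eq:fact}
\frac{(q+r)!}{r!}\ge\frac{(a+1)!}{(p+1)!}
\qquad\text{and}\qquad
\frac{(p+s)!}{s!}\ge\frac{(a+1)!}{(q+1)!}.
\end{equation}
The numbers $p+s$ and $q+r$ differ by at most $1$, so they are the halves of $a+b$, and the induction hypothesis applies to both. Therefore
\begin{align*}
\frac{f(a+b)}{(a+b)!}
&=\frac{f(p+s)+f(q+r)}{(p+s)!\,(q+r)!}
&&\text{(by \eqref{eq:rec})}\\[3pt]
&\le\frac{f(p)+f(s)}{p!\,s!\,(q+r)!}+\frac{f(q)+f(r)}{q!\,r!\,(p+s)!}
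&&\text{(by induction)}\\[3pt]
&\le\frac{(p+1)\bigl(f(p)+f(s)\bigr)+(q+1)\bigl(f(q)+f(r)\bigr)}{(a+1)!\,r!\,s!}
&&\text{(by \eqref{eq:fact})}\\[3pt]
&\le\frac{pf(r)+(p+1)f(s)+qf(s)+(q+1)f(r)}{(a+1)!\,r!\,s!}
&&\text{(by Lemma~\ref{lem:growth})}\\[3pt]
&=\frac{f(r)+f(s)}{a!\,r!\,s!}
&&\text{(since $p+q=a$)}\\[3pt]
&=\frac{f(b)}{a!\,b!}
&&\text{(by \eqref{eq:rec})}.
\end{align*}
As $f(a)>0$, the strict inequality follows.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Bounds on $f(n)$}\label{sec:bounds}

Optimality no longer requires the estimates of~\cite{MLS}, but we prove them here for completeness. We keep the comparison functions and the inductive scheme of that paper, with Wallis's formula in place of Stirling's. Set
\[
h_\gamma(x)=x^{\gamma-(\lg x)/4},\qquad
\alpha=\frac54-\frac{\lg\pi}2=0.424\ldots,\qquad
\beta=\alpha+\lg\frac54=0.746\ldots.
\]

\begin{theorem}[Molina Lovett and Shallit]
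For every $n\ge1$,
\[
0.195\,h_\alpha(n)\le f(n)/4^n\le h_\beta(n)/4.
\]
If $n$ is a power of two, the upper bound holds with $\alpha$ in place of $\beta$.
\end{theorem}

\begin{proof}
Write $F(n)=f(n)/4^n$ and $c_m=\binom{2m}m/4^m$. Then $F(1)=1/4$, and for $m\ge1$ recurrence~\eqref{eq:rec} reads
\[
F(2m)=2c_mF(m),\qquad F(2m+1)=\tfrac12c_{m+1}\bigl(F(m)+4F(m+1)\bigr).
\]
Wallis's formula states that $w_m=\pi mc_m^2$ tends to $1$. Since $w_{j+1}/w_j=1+\frac1{4j(j+1)}$, multiplying over $j\ge m$ gives $1\le1/w_m\le e^{1/(4m)}$, that is,
\begin{equation}\label{eq:wallis}
e^{-1/(8m)}\le c_m\sqrt{\pi m}\le1.
\end{equation}
Taking logarithms shows that
\begin{equation}\label{eq:scale}
h_\gamma(xy)=h_\gamma(x)\,y^{\gamma-(\lg x)/2-(\lg y)/4}\le h_\gamma(x)\,y^{\gamma-(\lg x)/2}
\end{equation}
for $x,y>0$. In particular,
\begin{equation}\label{eq:double}
h_\alpha(2x)=\frac{2h_\alpha(x)}{\sqrt{\pi x}},\qquad
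h_\beta(2x)=\frac{5h_\beta(x)}{2\sqrt{\pi x}}.
\end{equation}

Both upper bounds hold at $n=1$, and they pass from $m$ to $2m$ by \eqref{eq:wallis} and~\eqref{eq:double}. For $n=2m+1\ge3$, the same two formulas reduce the induction step to
\[
h_\beta(m)+4h_\beta(m+1)\le5\sqrt{1+1/n}\;h_\beta(n/2).
\]
By \eqref{eq:scale} with $x=n/2$ and $y=1\pm1/n$, it is enough to show that
\[
(1-1/n)^{-t}+4(1+1/n)^{-t}\le5\sqrt{1+1/n}
\]
for $t=\frac12\lg(n/2)-\beta$, which lies in $[-\frac12,m]$. The left side is convex in $t$, so we need only check the endpoints. The case $t=-\frac12$ is clear. At $t=m$ the left side is at most $\sqrt e+4/(1+m/n)\le\sqrt e+3<5$.

The lower bound holds at $n=1$. For $n\ge2$ we prove the stronger bound $F(n)\ge\lambda(n)$, where $\lambda(x)=0.195\,e^{1/(4x)}h_\alpha(x)$. The base cases are
\[
\lambda(2)=0.249\ldots<\tfrac14=F(2),\qquad\lambda(3)=0.218\ldots<\tfrac{15}{64}=F(3).
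\]
By \eqref{eq:wallis} and~\eqref{eq:double} we have $2c_m\lambda(m)\ge\lambda(2m)$, which settles the even step. For $x\ge2$, the inequality $\ln z\le z/e$ gives
\[
0<-(\ln\lambda)'(x)=\frac{\ln(x/4^\alpha)}{x\ln4}+\frac1{4x^2}
\le\frac1{e\,4^\alpha\ln4}+\frac1{16}<0.22<\ln\frac54.
\]
Hence $\lambda(x+1)\le\lambda(x)\le\frac54\lambda(x+1)$, and for $m\ge2$ the odd step follows:
\[
F(2m+1)\ge\tfrac52c_{m+1}\lambda(m+1)\ge\tfrac54\lambda(2m+2)\ge\lambda(2m+1).\qedhere
\]
\end{proof}

\end{document}
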